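# A short proof that multispecies porous medium and Hele-Shaw flows are Lagrangian and do not mix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacobs proved that the multispecies porous medium system and its Hele-Shaw limit have solutions with unique forward and backward Lagrangian flows, and that initially separated species stay separated. We give a simpler proof of both theorems, under weaker hypotheses. It uses no Aronson–Bénilan estimate and no stability estimate for flows, and it never differentiates the growth terms. Instead we show that particles cannot reach the zero set of the Baiocchi transform, a function that increases in time and has bounded Laplacian.

## 1. Introduction

Consider, on $[0,\infty)\times\mathbb R^d$, the system
$$
\partial_t\rho_i-\operatorname{div}(\rho_i\nabla p)=\rho_iG_i(p,n)\quad(1\le i\le \ell),\qquad 
\partial_tn-\alpha\Delta n=-n\sum_i\beta_i\rho_i. \tag{1}
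$$
The total density $\rho=\sum_i\rho_i$ and the pressure are related by
$$
p=\rho^\gamma\quad(1\le\gamma<\infty),\qquad\text{or}\qquad \rho\le1,\quad p(1-\rho)=0\quad(\gamma=\infty).
$$
Throughout, $\alpha>0$, $\beta_i\in\mathbb R$, and the $G_i$ are continuous on $[0,\infty)^2$ with $|G_i|\le B$. The initial data satisfy $0\le\rho_i^0\in L^1\cap L^\infty$ and $0\le n^0\in L^\infty$. We write $Q_T=(0,T)\times\mathbb R^d$. Constants may depend on $T$.

A *weak solution* is a nonnegative distributional solution with these data such that, for every $T$, all unknowns are bounded on $Q_T$, $\rho\in L^\infty(0,T;L^1)$, and $p\in L^2(0,T;H^1)$. We use the weakly continuous representatives of $t\mapsto\rho_i(t)$.

Following [J1], a weak solution is a *complete Lagrangian solution* if there are Borel maps $X_{s,t}:\mathbb R^d\to\mathbb R^d$, for all $s,t\ge0$, with these properties.

- **(L1)** For $\rho(s)$-a.e. $x$, the curve $t\mapsto X_{s,t}(x)$ is an integral curve of $-\nabla p$, and $X_{s,s}(x)=x$.
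- **(L2)** $e^{-B|t-s|}\rho(t)\le (X_{s,t})_\#\rho(s)\le e^{B|t-s|}\rho(t)$.
- **(L3)** $X_{t,r}\circ X_{s,t}=X_{s,r}$ holds $\rho(s)$-a.e.
- **(L4)** $\rho_i(t)=(X_{s,t})_\#\big[\rho_i(s)\exp\int_s^tG_i(p,n)(\tau,X_{s,\tau})\,d\tau\big]$.
- **(L5)** The flow is unique among flows of bounded compression. That is, let $0\le m\le\rho(s)$ and let $I\ni s$ be a compact time interval. Suppose $(\tilde X_t(x))_{t\in I}$ is a measurable family of integral curves, defined for $m$-a.e. $x$, with $\tilde X_s(x)=x$ and $(\tilde X_t)_\#m\le C\,dx$. Then $\tilde X_t(x)=X_{s,t}(x)$ on $I$ for $m$-a.e. $x$.

The forward and backward maps of [J1] are $X_{s,s+t}$ and $X_{s,s-t}$. Property (L3) contains both the semigroup and the inversion formulas. A solution is *non-mixing* if $\min(\rho_i^0,\rho_j^0)=0$ a.e. implies $\min(\rho_i(t),\rho_j(t))=0$ a.e. for every $t$.

**Theorem A.** *Let $1\le\gamma<\infty$ and $p^0=(\rho^0)^\gamma\in H^1$. Then (1) has a non-mixing complete Lagrangian solution.*

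**Theorem B.** *Let $\gamma=\infty$. Assume that $G_i(0,n)>0$ for all $i$ and $n$, and that $\rho^0=\mathbf 1_{\{p^0>0\}}$ for some $0\le p^0\in H^1\cap L^\infty$.*

*(a) Every weak solution is a non-mixing complete Lagrangian solution.*

*(b) A weak solution exists if, for some $p_h>0$ and all $i,n$, we have $G_i(p,n)\le0$ for $p\ge p_h$, and $G_i(p,n)/\sqrt p$ is strictly decreasing in $p\in(0,p_h]$.*

### Previous results

Segregated solutions in one dimension were constructed in [CFSS]. Weak solutions in higher dimensions were constructed in [GPS, LX, J2], among other works. Complete Lagrangian solutions and non-mixing in every dimension are due to Jacobs [J1, Theorems 1.1 and 1.2]; we use the numbering of the arXiv version. I know of no other proof of those theorems.

Jacobs's proof establishes weighted $L^2$ and $L^1$ Aronson–Bénilan estimates by differentiating the pressure equation twice. It inserts them into a doubly logarithmic version of the Crippa–De Lellis functional [CDL], and obtains the flow as a limit of smooth flows.

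### What is new

Theorem A contains [J1, Theorem 1.1]. It drops that theorem's sign and derivative conditions (G2) and (G3), its moment condition, its condition on $\nabla n^0$, and its condition (ID3) on $\Delta p^0$.

Theorem B contains [J1, Theorem 1.2], and part (a) applies to every weak solution. Indeed, the assumptions there include
$$\rho^0\in\{0,1\},\qquad \nabla p^0\in L^2,\qquad p^0(1-\rho^0)=0,\qquad \rho^0\log(1+1/p^0)^\lambda\in L^1\ \text{ for some }\lambda>0.$$
These give our condition on $\rho^0$ after truncating $p^0$. Condition (G2) is $G_i<0$ for $p>p_h$. Condition (G4) is $\inf(\frac12G_i-p\,\partial_pG_i)>0$, which gives $G_i(0,n)>0$ and the monotonicity in (b). We need (G4) only on $[0,p_h]$, the range of the pressure. This is also how it has to be read: on all of $[0,\infty)$ it would force a bounded $G_i$ to be positive, contrary to (G2).

The main novelty is the proof. Section 2 reduces the Lagrangian properties to the vanishing of a flux near the vacuum. For finite $\gamma$ the flux vanishes by one application of Cauchy–Schwarz (Section 3). For $\gamma=\infty$ it vanishes by a blow-up argument (Section 4). Section 5 proves Theorem B(b). No result of [J1] is used. We do not recover its quantitative stability rate for flows, which is an intermediate step there and is not part of the two theorems.

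### Standard tools

We use classical theory for uniformly parabolic equations [LSU], the Aubin–Lions lemma, Young measures, and the following facts. For a curve $\xi$, write $e_t(\xi)=\xi(t)$.

**(T1) Superposition** [AGS, Lemma 8.1.2 and Theorem 8.2.1]. Let $0\le\sigma\in L^\infty(0,T;L^1(\mathbb R^N))$ solve $\partial_t\sigma+\operatorname{div}(\sigma V)=0$, with $V$ Borel and $\iint|V|^2\sigma<\infty$. Then there is a finite measure $\Pi$ on $C([0,T];\mathbb R^N)$, concentrated on integral curves of $V$, with $(e_t)_\#\Pi=\sigma(t)$ for a.e. $t$.

**(T2) Maximal function.** The Hardy–Littlewood operator $M$ is bounded on $L^2$. At Lebesgue points $x,y$ of $h\in W^{1,1}_{\rm loc}$,
$$|h(x)-h(y)|\le C_d|x-y|\,\big(M|\nabla h|(x)+M|\nabla h|(y)\big).$$

**(T3) Harnack and interior estimates.** If $h\ge0$ and $|\Delta h|\le K$ in $B_r(x)$, then $h\in C^1\cap H^2_{\rm loc}$ and
$$|\nabla h(x)|\le C_d\big(h(x)/r+Kr\big).$$
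Also $D^2h=0$ a.e. on $\{h=0\}$. On a connected open set, a sequence of such functions that is bounded at one point is precompact in $C^1_{\rm loc}$.

**(T4) Half-spaces** [ABR, Chapter 7]. A nonnegative harmonic function on $\{y_d>0\}$ has the form $P(y)=y_d\big(c+\int_{\{z_d=0\}}|y-z|^{-d}d\mu(z)\big)$ with $c,\mu\ge0$. Hence $P/y_d$ is nonincreasing in $y_d$, that is, $y_d\,\partial_dP\le P$.

## 2. A criterion for being Lagrangian

Fix a weak solution, Borel representatives of all functions, and $T>0$. Put
$$
v=-\nabla p,\qquad f=\sum_i\rho_iG_i(p,n),\qquad 
u=\begin{cases}\frac{\gamma}{\gamma+1}\rho^{\gamma+1}&\gamma<\infty,\\ p&\gamma=\infty,\end{cases}\qquad w(t,x)=\int_0^tu(s,x)\,ds .
$$
The function $w$ is the Baiocchi transform. It was used to study free boundaries in tumor models in [MPQ, CJK].

Since $\rho\nabla p=\nabla u$, we have $\partial_t\rho=\Delta u+f$. Therefore
$$
\Delta w(t)=\rho(t)-\Theta(t),\qquad \Theta(t):=\rho^0+\int_0^tf\,ds. \tag{2}
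$$
So $\Delta w$ is bounded, and optimizing over $r$ in (T3) gives
$$
|\nabla w|\le C\sqrt w. \tag{3}
$$
In particular, $\sqrt w$ is Lipschitz in $x$, and $w\in H^1(Q_T)$ is Lipschitz in $(t,x)$. Since $\partial_tw=u\ge0$,
$$
\int_0^Tu\,\mathbf 1_{\{0<w<\varepsilon\}}\,dt\le\varepsilon\qquad\text{for a.e. }x. \tag{4}
$$

We first include the growth term in (T1). See [BCF, AS] for related results with more general sources.

**Lemma 1.** *For each $i$ there is a finite measure $\eta_i$ on integral curves $\xi:[0,T]\to\mathbb R^d$ of $v$ such that, for all $t\in[0,T]$,*
$$
\rho_i(t)=(e_t)_\#\Big[\exp\Big(\int_0^tG_i(p,n)(\tau,\xi(\tau))\,d\tau\Big)\eta_i\Big]. \tag{5}
$$

*Proof.* Write $\mu=\rho_i$ and $g=G_i(p,n)$. With a spatial mollifier $J_\delta$, set
$$\mu^\delta=J_\delta*\mu+\delta,\qquad v^\delta=\frac{J_\delta*(\mu v)}{\mu^\delta},\qquad g^\delta=\frac{J_\delta*(\mu g)}{\mu^\delta}.$$
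Then $v^\delta,g^\delta\in L^1(0,T;W^{1,\infty})$ and $|g^\delta|\le B$. Add a variable $z\in\mathbb R$. The density $e^{-z}\mu^\delta$ solves the source-free continuity equation on $\mathbb R^{d+1}$ with velocity $(v^\delta,g^\delta)$. So does $e^{-z}\mu^\delta\theta^\delta$, where $\theta^\delta$ is $\mathbf 1_{[0,1]}(z)$ transported by this velocity. Note that $\theta^\delta(t,x,\cdot)$ is the indicator of a unit interval inside $[-BT,1+BT]$.

Let $\theta$ be a weak-$*$ limit point of $\theta^\delta$, so that $\int\theta\,dz=1$. Since $\mu^\delta(1,v^\delta,g^\delta)\to\mu(1,v,g)$ in $L^1_{\rm loc}$, the density $\sigma=e^{-z}\mu\theta$ satisfies the hypotheses of (T1) with $V=(v,g)$. Moreover $\int e^z\sigma\,dz=\mu$.

The resulting measure $\Pi$ lives on curves $(\xi,z)$ with $z(t)=z(0)+\int_0^tg(\tau,\xi(\tau))\,d\tau$. Let $\eta_i$ be the $\xi$-marginal of $e^{z(0)}\Pi$. Then (5) holds for a.e. $t$, and by continuity for all $t$. ∎

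**Proposition 2.** *A weak solution is a non-mixing complete Lagrangian solution if the following hold for all $T$ and $R$.*

**(C1)** *$w>0$ a.e. on $\{\rho>0\}$, and, with $A_\varepsilon=\{(t,x)\in(0,T)\times B_R:0<w<\varepsilon\}$,*
$$
\lim_{\varepsilon\to0}\frac1\varepsilon\iint_{A_\varepsilon}\rho\,(\nabla p\cdot\nabla w-u)_+=0 .
$$

**(C2)** *There are a function $a$, a function $b\in H^1(Q_T)$ and a constant $c>0$ such that*
$$\nabla a\in L^2(Q_T),\qquad av\in L^1(0,T;H^1),\qquad a\ge\max(b,cw),\qquad b(0,\cdot)>0\quad\rho^0\text{-a.e.}$$

*Proof.* Let $\eta=\sum_i\eta_i$. By (5), $e^{-BT}\rho(t)\le(e_t)_\#\eta\le e^{BT}\rho(t)$.

For $F\in H^1(Q_T)$, for $\eta$-a.e. $\xi$ and a.e. $t$,
$$
F(t,\xi(t))=F(0,\xi(0))+\int_0^t(\partial_tF+v\cdot\nabla F)(\tau,\xi(\tau))\,d\tau. \tag{6}
$$
Indeed, this holds for smooth $F$. Both sides are continuous maps from $H^1(Q_T)$ to $L^1(dt\otimes\eta)$, because $\rho$, $\rho v$ and $\rho^0$ are square integrable.

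*Step 1: trajectories avoid the vacuum.* For a.e. $\xi$, the function $y(t)=w(t,\xi(t))$ is absolutely continuous and positive for a.e. $t$, and $y'=(u-\nabla p\cdot\nabla w)(t,\xi(t))$. If $y$ vanishes at a positive time, it has descended there from a positive value. Hence
$$
\frac1\varepsilon\int_0^T(-y')_+\mathbf 1_{\{0<y<\varepsilon\}}\,dt\ge1\qquad\text{for all small }\varepsilon .
$$
By (C1), the $\eta$-integral of the left side over curves contained in $B_R$ tends to zero. Fatou's lemma, applied for each integer $R$, shows that $y>0$ on $(0,T]$ for a.e. $\xi$.

By (6), $b(t,\xi(t))$ agrees a.e. with a continuous function that is positive at $t=0$. We use $a\ge b$ near $t=0$ and $a\ge cw$ afterwards, and obtain
$$
\operatorname*{ess\,inf}_{0<t<T}a(t,\xi(t))>0\qquad\text{for $\eta$-a.e. }\xi. \tag{7}
$$

*Step 2: trajectories do not meet.* At a fixed time,
$$a(x)\big(v(x)-v(x')\big)=(av)(x)-(av)(x')-\big(a(x)-a(x')\big)v(x').$$
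So (T2) gives
$$
a(x)|v(x)-v(x')|\le\big(\Lambda(x)+\Lambda(x')\big)|x-x'|,\qquad \Lambda=C\big(M|D(av)|+(M|\nabla a|)^2+|v|^2\big). \tag{8}
$$
We set $\Lambda=\infty$ on the exceptional null set. For $a=p$, this is the weighted inequality of [J1, Section 3]. We apply it to pairs of curves, in the spirit of [CC].

Since $\Lambda\in L^1(0,T;L^2)+L^1(Q_T)$, it is integrable against every density in $L^\infty(0,T;L^1\cap L^\infty)$. Hence $\eta$ is concentrated on a $\sigma$-compact set $\Gamma$ of integral curves that satisfy (7) and $\int_0^T\Lambda(t,\xi(t))\,dt<\infty$.

Let $\xi\in\Gamma$, and let $\tilde\xi$ be any integral curve on an interval $I\subset[0,T]$ along which $\Lambda$ is integrable. By (7) and (8),
$$|\xi'-\tilde\xi'|\le L(t)\,|\xi-\tilde\xi|\qquad\text{with }L\in L^1(I).$$
By Gronwall's inequality, if the two curves agree at one time, they agree on $I$.

*Step 3: the flow.* By Step 2, every $e_s$ is injective on $\Gamma$. Its inverse is Borel because $\Gamma$ is $\sigma$-compact. Define $X_{s,t}=e_t\circ(e_s|_\Gamma)^{-1}$ on $e_s(\Gamma)$, a set of full $\rho(s)$-measure, and extend it by the identity.

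Properties (L1) and (L3) are immediate. Formula (5) at times $s$ and $t$ gives (L4), and summing (L4) over $i$ gives (L2). In (L5), bounded compression makes $\Lambda$ integrable along $m$-a.e. competing curve, so Step 2 applies. By (L5), the flows for different $T$ agree, and so define a global flow.

Finally, suppose $\rho_i^0$ is concentrated on a Borel set $E$ and $\rho_j^0$ on its complement. By (5), $\rho_i(t)$ is concentrated on $X_{t,0}^{-1}(E)$ and $\rho_j(t)$ on its complement. ∎

## 3. Proof of Theorem A

In this section constants may depend on $\gamma$.

**Step 1: smooth approximations.** We work on the torus of side $k$ and view functions on it as periodic functions on $\mathbb R^d$. By cutting off, mollifying and adding a small constant, choose smooth $p_k^0=(\rho_k^0)^\gamma>0$ converging locally in $L^2$ to $p^0$, with $\|\nabla p_k^0\|_2$ and $\|\rho_k^0\|_{L^1\cap L^\infty}$ bounded. Choose also smooth, uniformly bounded, nonnegative approximations of $n^0$ and of the fractions $\rho_i^0/\rho^0$, the latter with sum one.

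Let $J_k$ be a smooth probability kernel supported in $\{1/k\le t\le2/k,\ |x|\le1/k\}$. Dropping the index $k$ from the unknowns, we solve the nutrient equation together with
$$
\partial_t\rho_i-\operatorname{div}(\rho_i\nabla p)=\rho S_i-B\rho_i,\qquad 
S_i=J_k*\big[\mathbf 1_{\{t>0\}}\,c_i\,(G_i(p,n)+B)\big],\qquad c_i=\rho_i/\rho. \tag{9}
$$
This is done in time steps of length $1/k$. On each step the $S_i\ge0$ are smooth and already known, and $g=\sum_iS_i-B$ satisfies $|g|\le B$. First solve
$$\partial_t\rho-\operatorname{div}(\rho\nabla\rho^\gamma)=g\rho.$$
This equation is uniformly parabolic, because $e^{-Bt}\min\rho^0_k\le\rho\le e^{Bt}\max\rho^0_k$. So it has a smooth solution. Next solve (9) for the $\rho_i\ge0$ by characteristics. Their sum equals $\rho$, since both solve the same linear equation. Last, solve the linear equation for $n$.

**Step 2: estimates.** These use only $|g|\le B$ and are uniform in $k$. Clearly $\rho$ is bounded in $L^\infty(0,T;L^1\cap L^\infty)$. The pressure solves
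$$
\partial_tp=\gamma p(\Delta p+g)+|\nabla p|^2. \tag{10}
$$

*(i) Hessian estimate,* as in [DP]. Integration by parts gives
$$\int|\nabla p|^2\Delta p=\int p\,\Delta|\nabla p|^2=2\int p|D^2p|^2-2\int p(\Delta p)^2-2\int|\nabla p|^2\Delta p.$$
Multiplying (10) by $-\Delta p$ therefore yields
$$
\frac12\frac{d}{dt}\int|\nabla p|^2+\Big(\gamma-\frac23\Big)\int p(\Delta p)^2+\frac23\int p|D^2p|^2=-\gamma\int pg\,\Delta p\le\frac13\int p(\Delta p)^2+C .
$$
Also $\int|\nabla p|^4=-\int p\operatorname{div}(|\nabla p|^2\nabla p)\le C\|pD^2p\|_2\|\nabla p\|_4^2$. Together with (10), these give
$$
\nabla p,\quad\partial_tp,\quad D(p\nabla p)\qquad\text{are bounded in }L^2_{t,x}. \tag{11}
$$

*(ii) Entropy estimate.* For a fixed spatial cutoff $\chi\ge0$,
$$
\frac d{dt}\int\chi(\rho\log\rho-\rho)+\int\chi\,\nabla\rho\cdot\nabla p=\int\rho\log\rho\,(\chi g-\nabla\chi\cdot\nabla p).
$$
The function $\rho\log\rho$ is bounded, and $|\nabla\sqrt u|^2=\frac{\gamma+1}4\nabla\rho\cdot\nabla p$. Hence
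$$
\int_0^T\!\!\int_{B_R}|\nabla\sqrt u|^2\le C_R. \tag{12}
$$

*(iii) Lower bound for the pressure.* As in (2), $\Delta w$ is bounded. Also $u\le Cp$. By (10), the function $Z=p-e^{-Kt}w$ satisfies
$$
\partial_tZ-\gamma p\Delta Z=\gamma pg+|\nabla p|^2+e^{-Kt}(Kw-u+\gamma p\Delta w)\ge-C_0p+Ke^{-Kt}w,
$$
with $C_0$ independent of $K\ge0$. For $K=C_0$ the right side equals $-KZ$. Since $Z(0)>0$, the maximum principle gives
$$
p\ge e^{-KT}w. \tag{13}
$$

**Step 3: the limit $k\to\infty$.** We pass to subsequences, diagonally in $T$ and $R$. By (11), $p_k\to p$ and $\rho_k\to\rho=p^{1/\gamma}$ a.e., and $p\in H^1(Q_T)$ has trace $p^0$. The $n_k$ are uniformly bounded and solve heat equations with bounded right sides, so $n_k\to n$ a.e. Let $c_{i,k}\rightharpoonup c_i$ weakly-$*$ and put $\rho_i=c_i\rho$. Then $S_{i,k}\rightharpoonup c_i(G_i(p,n)+B)$.

By (11) and interpolation, $\nabla(p_k^2)\to\nabla(p^2)$ in $L^2_{\rm loc}$. So we may assume $\nabla p_k\to\nabla p$ a.e. on $\{p>0\}$. On $\{p=0\}$ we have $\rho_k\to0$. Since $\nabla p_k$ is bounded in $L^2$, it follows that $\rho_k\nabla p_k\to\rho\nabla p$ in $L^1_{\rm loc}$.

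Every term of (9) now passes to the limit, as does the nutrient equation. We obtain a weak solution satisfying (11)–(13).

**Step 4: the criterion.** Condition (C2) holds with $a=b=p$, by (11) and (13).

For (C1), note that $u=\partial_tw=0$ a.e. on $\{w=0\}$, so $\rho=0$ a.e. there. By (3), Cauchy–Schwarz and (4),
$$
\frac1\varepsilon\iint_{A_\varepsilon}\rho|\nabla p||\nabla w|
\le\frac C{\sqrt\varepsilon}\iint_{A_\varepsilon}\sqrt u\,|\nabla\sqrt u|
\le C|B_R|^{1/2}\Big(\iint_{A_\varepsilon}|\nabla\sqrt u|^2\Big)^{1/2}.
$$
The sets $A_\varepsilon$ decrease to the empty set, so the right side tends to zero by (12). Proposition 2 proves Theorem A. ∎

## 4. Proof of Theorem B(a)

We need two lemmas. The first is the usual complementarity relation; compare [GKM].

**Lemma 3.** *Let $0\le\rho\le1$, $\rho\in L^\infty(0,T;L^1)$ and $\partial_t\rho\in L^2(0,T;H^{-1})$. For a.e. $t$, we have $\langle\partial_t\rho(t),\zeta\rangle=0$ for all $\zeta\in H^1$ with $\zeta(1-\rho(t))=0$.*

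*Proof.* The map $s\mapsto\rho(s)\in H^{-1}$ is differentiable at a.e. $t$. We may assume $\zeta\ge0$. Then $s\mapsto\int\rho(s)\zeta$ has a maximum at $s=t$. ∎

The second says that the integrand in (C1) vanishes for blow-up limits.

**Lemma 4.** *Let $W\ge0$ solve $\Delta W=\theta\mathbf 1_{\{W>0\}}$ on $\mathbb R^d$, with $\theta\in\{0,1\}$ and $W(0)>0$. Let $P\ge0$ be harmonic in the component of $\{W>0\}$ containing $0$. Then*
$$\nabla P(0)\cdot\nabla W(0)\le P(0).$$

*Proof.* The function $W$ is convex. This is a classical fact due to Caffarelli [C], and we include a proof.

As in (3), $\sqrt W$ is Lipschitz. So each $y$ with $W(y)>0$ is the center of a ball of radius $r=c\sqrt{W(y)}$ on which $\Delta W=\theta$ and $W\le Cr^2$. Interior estimates give $|D^2W(y)|\le C$. With (T3), this shows $D^2W\in L^\infty$.

Fix $h\ne0$. The function $S(y)=2W(y)-W(y+h)-W(y-h)$ is bounded. Where $S>0$ we have $W>0$, and hence $\Delta S\ge0$. So $S_+$ is subharmonic. Suppose $m=\sup S>0$. For $R>|y|$, the mean value inequality on $B_{2R}(y)\supset B_R$ gives
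$$\frac1{|B_R|}\int_{B_R}(m-S_+)\le2^d\big(m-S_+(y)\big).$$
The right side can be made arbitrarily small, so $S(R\,\cdot)\to m$ in $L^1_{\rm loc}$ as $R\to\infty$. Along a subsequence, $R^{-2}W(R\,\cdot)$ converges locally uniformly to some $W_\infty\ge0$. Passing to the limit in the second differences gives $(h\cdot\nabla)^2W_\infty=-m$ on $\mathbb R^d$. This is impossible for a nonnegative function. So $S\le0$, and $W$ is convex.

Convexity and $\Delta W\le1$ give $0\le D^2W\le I$. A symmetric matrix with $0\le A\le I$ satisfies $|Ay|^2\le y\cdot Ay$. Averaging the Hessian of a mollification of $W$ along a segment, and passing to the limit, we get
$$|\nabla W(y)-\nabla W(0)|^2\le y\cdot\big(\nabla W(y)-\nabla W(0)\big).$$
Let $q=\nabla W(0)$, which we may assume is nonzero. If $W(y)=0$, then $\nabla W(y)=0$, and so $q\cdot y\le-|q|^2$. Hence $P$ is harmonic in the half-space $\{q\cdot y>-|q|^2\}$. Its inner normal is $q/|q|$, and the origin is at distance $|q|$ from its boundary. Now (T4) gives $q\cdot\nabla P(0)\le P(0)$. ∎

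Fix a weak solution and $T$. By continuity and $G_i(0,n)>0$, there are $\kappa,\lambda>0$ such that, on the range of the solution,
$$G_i(p,n)\ge\kappa-\lambda p.$$
Since $\partial_t\rho=\Delta p+f$, Lemma 3 gives, for a.e. $t$,
$$
\int\nabla p\cdot\nabla\zeta=\int f\zeta\qquad\text{whenever }\zeta\in H^1,\ \ \zeta(1-\rho(t))=0. \tag{14}
$$
Call such times *regular*. Taking $\zeta=p$ shows that $\nabla p\in L^\infty(0,T;L^2)$.

**Step 1: $\rho(t)=\mathbf 1_{\{w(t)>0\}}$ for $t>0$.** Take $\zeta=\varphi\min(p/\varepsilon,1)$ with $0\le\varphi\in C_c^\infty$. Drop the nonnegative term containing $|\nabla p|^2$ and let $\varepsilon\to0$. This gives $-\Delta p\le f\mathbf 1_{\{p>0\}}$, so
$$\partial_t\rho\ge f\mathbf 1_{\{p=0\}}\ge0.$$
Consequently $(1-\rho(t))w(t)\le\int_0^t(1-\rho)p\,ds=0$. Thus $\rho(t)=1$ a.e. on $\{w(t)>0\}$.

On the set $\{w(t)=0\}$, both $p$ and $\Delta w$ vanish a.e. up to time $t$. There (2) reads $\partial_s\rho=f\in[\kappa\rho,B\rho]$, so
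$$e^{\kappa t}\rho^0\le\rho(t)\le e^{Bt}\rho^0.$$
Since $\rho\le1$ and $\rho^0\in\{0,1\}$, this forces $\rho^0=\rho(t)=0$ on that set.

**Step 2: condition (C2).** Take $a=w/t$. Then $a\ge w/T$ and $\nabla a\in L^\infty(0,T;L^2)$. By Step 1 we may use $\zeta=w\varphi$ in (14). Hence
$$
\operatorname{div}(w\nabla p)=\nabla w\cdot\nabla p-wf,\qquad \operatorname{curl}(w\nabla p)=\nabla w\wedge\nabla p .
$$
Since $w\le Ct$, (3) bounds both right sides by $C\sqrt t$ in $L^2$. By Plancherel's theorem, $\|av(t)\|_{H^1}\le Ct^{-1/2}$, which is integrable in time.

It remains to find $b$. Let $\mathcal V$ be the space of $H^1$ functions vanishing a.e. outside $\Omega=\{p^0>0\}$, a set of finite measure. Let $b\in\mathcal V$, independent of time, solve
$$\int\nabla b\cdot\nabla\zeta+\lambda b\zeta=\kappa\int\zeta\qquad\text{for all }\zeta\in\mathcal V.$$
Testing with its negative part shows $b\ge0$. On $\Omega$ we have $\rho=1$ at all times, so (2) gives $-\Delta a=\frac1t\int_0^tf\ge\kappa-\lambda a$ a.e. there. Testing with $(b-a)_+\in\mathcal V$ yields $a\ge b$.

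Finally, take $\zeta=(p^0)^2/(b+\varepsilon)$. Picone's inequality $\nabla b\cdot\nabla\zeta\le|\nabla p^0|^2$ follows by completing a square, and gives
$$\kappa\int\frac{(p^0)^2}{b+\varepsilon}\le\int|\nabla p^0|^2+\lambda(p^0)^2 .$$
Letting $\varepsilon\to0$ shows that $b>0$ a.e. on $\Omega$.

**Step 3: condition (C1).** Its first part follows from Step 1. At regular times, $-\Delta p=f$ in the open set $\{w(t)>0\}$, and we use the $C^1$ representative of $p$ there. By (3), this set contains the ball of radius $c\sqrt{w(t,x)}$ about each of its points $x$. So (T3) and (3) give
$$
|\nabla p||\nabla w|\le C(p+w)\qquad\text{on }\{w(t)>0\}. \tag{15}
$$

*Claim. For a.e. $x$ and every $\delta>0$ there is $K=K(x,\delta)$ such that, at all regular times with $w(t,x)>0$,*
$$
\nabla p\cdot\nabla w\le(1+\delta)p+Kw\qquad\text{at }(t,x). \tag{16}
$$

By Step 1 we may choose the representative of $f$ so that $|f|\le B$ and $f=0$ on $\{w=0\}$. Then $\Theta$ is uniformly Lipschitz in $t$. So a.e. $x$ is a Lebesgue point of $\Theta(t,\cdot)$ for all $t$ at once, and has $\rho^0(x)\in\{0,1\}$. Fix such an $x$.

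Suppose that for each $j$, (16) fails with $K=j$ at a time $t_j$. We may assume $t_j\to\tau$. By (15), $w(t_j,x)/p(t_j,x)\to0$. Since $p$ is bounded, $r_j:=\sqrt{w(t_j,x)}\to0$. Thus $w(\cdot,x)=0$ on $[0,\tau]$, and therefore $\Theta(\tau,x)=\rho^0(x)$. Put
$$
W_j(y)=\frac{w(t_j,x+r_jy)}{r_j^2},\qquad P_j(y)=\frac{p(t_j,x+r_jy)}{p(t_j,x)} .
$$
Both functions equal $1$ at the origin, and $\nabla P_j(0)\cdot\nabla W_j(0)>1+\delta$. By (2), Step 1 and the choice of $x$,
$$\Delta W_j=\mathbf 1_{\{W_j>0\}}-\Theta(t_j,x+r_j\,\cdot),\qquad \Theta(t_j,x+r_j\,\cdot)\to\rho^0(x)\quad\text{in }L^1_{\rm loc}.$$
By (T3), a subsequence of $W_j$ converges in $C^1_{\rm loc}$ to some $W\ge0$ with bounded Laplacian. This Laplacian equals $1-\rho^0(x)$ on $\{W>0\}$ and vanishes a.e. on $\{W=0\}$.

On $\{W_j>0\}$ we have $|\Delta P_j|\le B\,w(t_j,x)/p(t_j,x)\to0$. By (T3), a subsequence of $P_j$ converges in $C^1_{\rm loc}$, on the component of $\{W>0\}$ containing $0$, to a harmonic function $P\ge0$. Then $\nabla P(0)\cdot\nabla W(0)\ge1+\delta>P(0)$, contradicting Lemma 4. This proves the claim.

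Now let
$$I_\varepsilon(x)=\frac1\varepsilon\int_0^T(\nabla p\cdot\nabla w-p)_+\mathbf 1_{\{0<w<\varepsilon\}}\,dt .$$
By (4) and (15), $I_\varepsilon\le C(1+T)$. By (4) and (16),
$$I_\varepsilon(x)\le\delta+K\,\big|\{t<T:0<w(t,x)<\varepsilon\}\big|\longrightarrow\delta\qquad(\varepsilon\to0).$$
So $I_\varepsilon\to0$ a.e., and dominated convergence on $B_R$ gives (C1). Proposition 2 proves Theorem B(a). ∎

## 5. Proof of Theorem B(b)

We let $\gamma=k\to\infty$. As in [LX, J2], the energy identity gives strong convergence of the pressure gradient. To exclude oscillations of the pressure in time, we adapt the uniqueness argument of Brezis and Oswald [BO], using a Picone inequality from [BF].

**Step 1: bounds.** After truncation we may assume $p^0\le p_h$. Let $(\rho_{i,k},p_k,n_k)$ be the solution from Section 3 with $\gamma=k$ and initial densities $(p^0)^{1/k}\rho_i^0$. Its initial pressure is $p^0$, and its initial densities converge to $\rho_i^0$ in $L^1$. Recall that
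$$\partial_t\rho_k=\Delta u_k+f_k. \tag{17}$$

For Lipschitz $F$ with $F(0)=0$, put $E_k(r)=\int_0^rF(\frac k{k+1}s^{k+1})\,ds$. For $\varphi=1$ or $\varphi\in H^1(Q_T)\cap L^\infty$, the chain rule gives
$$
\int_0^T\langle\partial_t\rho_k,\varphi F(u_k)\rangle\,dt=\Big[\int\varphi E_k(\rho_k)\Big]_0^T-\iint E_k(\rho_k)\,\partial_t\varphi. \tag{18}
$$
It is justified by difference quotients in time, since $p_k\in H^1(Q_T)$, $|F(u_k)|\le C_kp_k$, and
$$p_k(t)\,|\rho_k(t+h)-\rho_k(t)|\le\rho_k(t)\,|p_k(t+h)-p_k(t)|.$$

Test (17) with $F(u_k)=(u_k-\frac k{k+1}p_h^{1+1/k})_+$. Since $f_kF(u_k)\le0$ and $E_k(\rho_k(0))=0$, we get $p_k\le p_h$. Hence $\rho_k$ is bounded in $L^\infty(0,T;L^1\cap L^\infty)$ uniformly in $k$. Moreover $u_k-p_k\to0$ and $(1-\rho_k)u_k\to0$ uniformly.

For fixed $F$ we now have $|E_k(\rho_k)|\le C\rho_k/k$. Therefore
$$\text{for fixed $F$ and $\varphi$, both sides of (18) tend to $0$ as $k\to\infty$.} \tag{19}$$
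In particular, testing (17) with $u_k$ gives
$$
\iint|\nabla u_k|^2=\iint f_ku_k+o(1)\le C. \tag{20}
$$
Testing with a cutoff that is $0$ on $B_R$ and $1$ outside $B_{2R}$ gives the uniform tail bound
$$\int_{|x|>2R}\rho_k(t)\le C\Big(\int_{|x|>R}\rho^0+R^{-2}\Big).$$

**Step 2: weak limits.** Along a subsequence, for every $T$, we have $\rho_{i,k}\rightharpoonup\rho_i$ weakly-$*$, $u_k\rightharpoonup p$ in $L^2(0,T;H^1)$, and $n_k\to n$ a.e. We may also assume that $u_k$ generates a Young measure $\nu_{t,x}$ on $[0,p_h]$. Write $\overline{F}=\int F(z)\,d\nu_{t,x}(z)$, so that $p=\overline z$.

By (20), $\partial_t\rho_{i,k}$ is bounded in $L^2(0,T;H^{-1})$. By Aubin–Lions, $\rho_{i,k}$ converges strongly in $L^2(0,T;H^{-1}_{\rm loc})$. For smooth $F$, the sequence $F(u_k)$ converges weakly in $L^2(0,T;H^1_{\rm loc})$. Hence $\rho_{i,k}F(u_k)\rightharpoonup\rho_i\overline F$.

Approximate $G_i$ uniformly by polynomials and use the convergence of $n_k$. We obtain, for every continuous $F$,
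$$
f_kF(u_k)\rightharpoonup\overline{\mathcal GF}\quad\text{weakly-}*,\qquad\text{where }\ \mathcal G(z)=\sum_i\rho_iG_i(z,n).
$$
It follows that $\rho\le1$, $(1-\rho)p=0$ and $\partial_t\rho=\Delta p+\overline{\mathcal G}$. By (20) and the tail bound,
$$
\iint|\nabla u_k|^2\to D:=\iint\overline{z\mathcal G}. \tag{21}
$$

**Step 3: $\nu$ is a Dirac mass.** Fix $j$ and $\varepsilon>0$, and test (17) with $\zeta=u_j^{3/2}(u_k+\varepsilon)^{-1/2}$. With $r=(u_j/(u_k+\varepsilon))^{1/2}$,
$$
\nabla u_k\cdot\nabla\zeta=\tfrac32r\,\nabla u_k\cdot\nabla u_j-\tfrac12r^3|\nabla u_k|^2\le\tfrac34|\nabla u_j|^2+\tfrac14|\nabla u_k|^2,
$$
because $\frac34r^2-\frac12r^3\le\frac14$. Apply (19) with $\varphi=u_j^{3/2}$ and $F(z)=(z+\varepsilon)^{-1/2}-\varepsilon^{-1/2}$. Letting $k\to\infty$ gives
$$
\iint u_j^{3/2}\;\overline{(z+\varepsilon)^{-1/2}\mathcal G}\le\varepsilon^{-1/2}\int_0^T\langle\partial_t\rho,u_j^{3/2}\rangle\,dt+\frac34\iint|\nabla u_j|^2+\frac D4 .
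$$
Now let $j\to\infty$. Then $u_j^{3/2}\rightharpoonup\overline{z^{3/2}}$ in $L^2(0,T;H^1)$. This limit is at most $Cp$, so it vanishes where $\rho<1$. By Lemma 3 the term containing $\partial_t\rho$ tends to zero, and the right side tends to $D$.

On $\{p>0\}$, the function $h(z)=\mathcal G(z)/\sqrt z$ is strictly decreasing, with $h(0)=+\infty$. Since $G_i(0,n)>0$, we have $(z+\varepsilon)^{-1/2}\mathcal G\ge-C\rho$ uniformly in $\varepsilon$. So Fatou's lemma, as $\varepsilon\to0$, gives
$$\iint_{\{p>0\}}\overline{z^{3/2}}\;\overline h\le D=\iint_{\{p>0\}}\overline{z\mathcal G}.$$
In particular $\overline h<\infty$ a.e. on $\{p>0\}$, so $\nu$ has no atom at $0$ there. On that set,
$$
\overline{z^{3/2}}\;\overline h-\overline{z\mathcal G}=\frac12\iint\big(z_1^{3/2}-z_2^{3/2}\big)\big(h(z_2)-h(z_1)\big)\,d\nu(z_1)\,d\nu(z_2)\ge0,
$$
with equality only for a Dirac mass. Hence $\nu$ is a Dirac mass a.e. on $\{p>0\}$. On $\{p=0\}$ it equals $\delta_0$. After passing to a subsequence, $u_k\to p$ and $p_k\to p$ a.e.

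**Step 4: conclusion.** Lemma 3 with $\zeta=p$ now gives $\iint|\nabla p|^2=\iint p\,\mathcal G(p)=D$. By (21), $\nabla u_k\to\nabla p$ strongly in $L^2(Q_T)$.

Write $\rho_{i,k}=c_{i,k}\rho_k$ with $0\le c_{i,k}\le1$. We have $\rho_k\to1$ a.e. on $\{p>0\}$, and $\nabla p=0$ a.e. elsewhere. Therefore
$$
\rho_{i,k}\nabla p_k-\rho_{i,k}\nabla p=c_{i,k}\big(\nabla u_k-\rho_k\nabla p\big)\to0\qquad\text{in }L^2(Q_T).
$$
Thus $\rho_{i,k}\nabla p_k\rightharpoonup\rho_i\nabla p$. All terms of (1) pass to the limit, and $(\rho_i,p,n)$ is a weak solution for $\gamma=\infty$. ∎

## References

- [ABR] S. Axler, P. Bourdon, W. Ramey, *Harmonic Function Theory*, 2nd ed., Springer, 2001.
- [AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.
- [AS] S. Almi, G. E. Sodini, A Lagrangian superposition principle for the continuity equation with reaction, arXiv:2609.11300.
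- [BCF] K. Bredies, M. Carioni, S. Fanzon, A superposition principle for the inhomogeneous continuity equation with Hellinger–Kantorovich-regular coefficients, arXiv:2007.06964.
- [BF] L. Brasco, G. Franzina, Convexity properties of Dirichlet integrals and Picone-type inequalities, arXiv:1403.0280.
- [BO] H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, *Nonlinear Anal.* 10 (1986).
- [C] L. Caffarelli, The obstacle problem revisited, *J. Fourier Anal. Appl.* 4 (1998).
- [CC] L. Caravenna, G. Crippa, A directional Lipschitz extension lemma, with applications to uniqueness and Lagrangianity for the continuity equation, arXiv:1812.06817.
- [CDL] G. Crippa, C. De Lellis, Estimates and regularity results for the DiPerna–Lions flow, *J. Reine Angew. Math.* 616 (2008).
- [CFSS] J. A. Carrillo, S. Fagioli, F. Santambrogio, M. Schmidtchen, Splitting schemes and segregation in reaction cross-diffusion systems, *SIAM J. Math. Anal.* 50 (2018), 5695–5718.
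- [CJK] C. Collins, M. Jacobs, I. Kim, Free boundary regularity for tumor growth with nutrients and diffusion, arXiv:2309.05971.
- [DP] N. David, B. Perthame, Free boundary limit of a tumor growth model with nutrient, *J. Math. Pures Appl.* 155 (2021).
- [GKM] N. Guillen, I. Kim, A. Mellet, A Hele-Shaw limit without monotonicity, *Arch. Ration. Mech. Anal.* 243 (2022).
- [GPS] P. Gwiazda, B. Perthame, A. Świerczewska-Gwiazda, A two-species hyperbolic–parabolic model of tissue growth, *Comm. Partial Differential Equations* 44 (2019).
- [J1] M. Jacobs, Lagrangian solutions to the porous media equation and reaction diffusion systems, *SIAM J. Math. Anal.* 57 (2025), 3806–3839; arXiv:2208.01792.
- [J2] M. Jacobs, Existence of solutions to reaction cross diffusion systems, arXiv:2107.12412.
- [LSU] O. Ladyzhenskaya, V. Solonnikov, N. Ural'tseva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
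- [LX] J.-G. Liu, X. Xu, Existence and incompressible limit of a tissue growth model with autophagy, *SIAM J. Math. Anal.* 53 (2021).
- [MPQ] A. Mellet, B. Perthame, F. Quirós, A Hele-Shaw problem for tumor growth, arXiv:1512.06995.
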